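\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\numberwithin{equation}{section}

\begin{document}

\title[Radial solutions of the H\'enon equation]{Monotonicity of the Morse index and uniform asymptotics for the radial solutions of the H\'enon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the radial solution with $m$ nodal sets of $-\Delta u=|x|^\alpha|u|^{p-1}u$ in the unit ball of $\R^N$, $N\geq3$, with Dirichlet boundary condition. For $m=1$ we prove that the Morse index is nondecreasing in both $\alpha$ and $p$ on the whole existence range, and that each spherical harmonic degenerates at no more than one exponent $p$. For arbitrary $m$, monotonicity in $\alpha$ holds on the whole range for the first singular eigenvalue and for all spherical harmonics of degree at least $K(p)(N-2)$. For the full Morse index it holds when $\alpha\geq K'(p)(N-2)$. We also give asymptotic formulas, uniform in $m$, as $\alpha\to\infty$. In particular, the planar Lane--Emden equation gives the limit profile, in $C^2$ up to the origin, if and only if $\log m=o(\alpha)$.
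\end{abstract}
\maketitle

\section{Introduction}

Symmetry breaking for the H\'enon equation \cite{henon} has been studied intensively since the work of Smets, Su and Willem \cite{SSW}. Much of it can be detected through the Morse index of the radial solutions, since nonradial branches appear where this index jumps \cite{A2,AG0,FN,KW}. The index has been computed near the ends of the range of exponents \cite{A1,AG3} and estimated for large weights \cite{KW,LM2}. Much less is known about how it varies in between. This paper addresses that question and determines how far the large weight description extends.

Let $B^N$ be the unit ball of $\R^N$, $N\geq 3$, and let $p>1$. We deal with
\begin{equation}\label{P}
-\Delta u=|x|^\alpha|u|^{p-1}u\ \text{ in }B^N,\qquad u=0\ \text{ on }\partial B^N,\tag{$P_\alpha$}
\end{equation}
for $\alpha>\alpha_p:=\max\{0,(p(N-2)-N-2)/2\}$. Equivalently, $\alpha>0$ and $p<2^*_\alpha-1$, where $2^*_\alpha=2(N+\alpha)/(N-2)$. Set
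\begin{equation}\label{nubeta}
\nu:=\frac{N-2}2,\qquad \beta:=\alpha+2-(p-1)\nu>0 .
\end{equation}
For every $m\geq1$ there is exactly one radial solution $u_\alpha$ with $m$ nodal sets and $u_\alpha(0)>0$; see \cite{nagasaki}. Let $w$ be the corresponding solution of
\begin{equation}\label{L}
-\Delta w=|w|^{p-1}w\ \text{ in }B^2,\qquad w=0\ \text{ on }\partial B^2.\tag{$L$}
\end{equation}
Leite da Silva and Moreira dos Santos \cite[Theorem 1.1]{LM2} proved that, for fixed $m$,
\[
v_\alpha(t):=\Big(\frac2{\alpha+2}\Big)^{\frac2{p-1}}u_\alpha\big(t^{\frac2{\alpha+2}}\big)
\]
tends to $w$ in $C^1([0,1])\cap C^2([\varepsilon,1])$ as $\alpha\to\infty$. Our first result gives the exact rate and the exact range of $m$ for which this limit is valid.

\begin{theorem}\label{T1}
Fix $N\geq3$ and $p>1$, and let $\alpha\to\infty$.
\begin{enumerate}[(i)]
\item For fixed $m$ there is $w_1\not\equiv0$ such that
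\[
v_\alpha=w+\frac{2(N-2)}{\alpha+2}\,w_1+o(1/\alpha)\quad\text{in }C^2([0,1]).
\]
\item Uniformly with respect to $m\geq1$,
\begin{equation}\label{height}
\log\frac{v_\alpha(0)}{w(0)}=\frac{(p+3)(N-2)}{4\beta}\big(\log m+O(1)\big).
\end{equation}
If $m$ is allowed to depend on $\alpha$, then $\|v_\alpha^{(l)}-w^{(l)}\|_\infty/\|w^{(l)}\|_\infty\to0$ for $l=0,1,2$ if and only if $\log m=o(\alpha)$.
\end{enumerate}
\end{theorem}

We turn to the Morse index $m(u_\alpha)$. The problem
\begin{equation}\label{sing}
-\Delta\varphi-p|x|^\alpha|u_\alpha|^{p-1}\varphi=\widehat\Lambda\,\frac{\varphi}{|x|^2},\qquad\varphi\in H^1_0(B^N),
\end{equation}
has exactly $m$ negative radial eigenvalues $\widehat\Lambda_1<\dots<\widehat\Lambda_m$. We denote by $\lambda_1<\dots<\lambda_m<0$ their counterparts for \eqref{L} at $w$, and we put $k_i:=(\nu^2-\widehat\Lambda_i)^{1/2}$. Amadori and Gladiali \cite{AG1,AG2} showed that
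\begin{equation}\label{morse}
m(u_\alpha)=\sum_{j\geq0}N_j\,n_j(\alpha),\qquad n_j(\alpha):=\#\{i:\ k_i>\nu+j\},
\end{equation}
where $N_j=\frac{(N+2j-2)(N+j-3)!}{(N-2)!\,j!}$ is the dimension of the space of spherical harmonics of degree $j$. They also showed that $u_\alpha$ is degenerate if and only if $k_i=\nu+j$ for some $i$ and some $j\geq1$.

\begin{theorem}\label{T2}
There is $C=C(p)$ such that, for all $N\geq3$, $1\leq i\leq m$ and $\alpha>\alpha_p$ with $\beta\geq\nu$,
\[
\Big|k_i-\frac\beta2\sqrt{-\lambda_i}\Big|\leq C\nu,\qquad
\Big|\partial_\alpha k_i-\frac12\sqrt{-\lambda_i}\Big|\leq C\frac\nu\beta .
\]
For fixed $N$ and $p$, as $\alpha\to\infty$ and uniformly with respect to $m$,
\[
m(u_\alpha)=\big(1+O(1/\alpha)\big)\frac2{(N-1)!}\sum_{i=1}^m\Big(\frac\alpha2\sqrt{-\lambda_i}\Big)^{N-1}.
\]
\end{theorem}

\begin{remark}
The last formula replaces the lower bounds of \cite[Theorem 1.3]{LM2} by an asymptotic equality. For \emph{fixed} $m$, K\"ubler and Weth \cite{KW} obtained a $C^1$-expansion of $\widehat\Lambda_i$ which implies it. They also proved differentiable dependence of the profile in a logarithmic variable, and Theorem \ref{T1}(i) is a modest refinement of that result. The new content of Theorems \ref{T1} and \ref{T2} is the uniformity in $m$.
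\end{remark}

When $N=2$, the Morse index is nondecreasing in $\alpha$ by an exact change of variables \cite{LM1}. When $N\geq3$, this was known beyond an unspecified threshold depending on $N$, $p$ and $m$; see \cite[Theorem 1.3]{KW} and \cite[Theorem 1.5]{LM2}. The first two statements below hold for every admissible $\alpha$.

\begin{theorem}\label{T3}
Let $p>1$. There are $K$ and $K'$, depending only on $p$, such that the following holds for all $N\geq3$ and $m\geq1$.
\begin{enumerate}[(i)]
\item $\partial_\alpha\widehat\Lambda_1<0$ on $(\alpha_p,\infty)$. Hence the largest $j$ with $n_j(\alpha)>0$ is nondecreasing there.
\item $\partial_\alpha\widehat\Lambda_i<0$ at every $\alpha>\alpha_p$ where $k_i\geq K(N-2)$. Hence $n_j$ is nondecreasing on $(\alpha_p,\infty)$ for every $j\geq K(N-2)$.
\item For $\alpha\geq K'(N-2)$, every $\widehat\Lambda_i$ has negative derivative and $m(u_\alpha)$ is nondecreasing.
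\end{enumerate}
\end{theorem}

For positive solutions the description is complete, in both parameters.

\begin{theorem}\label{T4}
Let $N\geq3$ and $m=1$. For all $\alpha>0$ and $1<p<2^*_\alpha-1$,
\begin{equation}\label{pos}
\partial_\alpha k_1>0,\qquad\partial_pk_1>0,\qquad\frac{N+\alpha}2\sqrt{-\lambda_1}<k_1<\frac{N+\alpha}2 .
\end{equation}
For each integer $1\leq j<1+\alpha/2$ there is exactly one $p_j(\alpha)\in(1,2^*_\alpha-1)$ at which $k_1=\nu+j$. The function $p_j$ is $C^1$ on $(2j-2,\infty)$, with $p_j'<0$, and $p_1<p_2<\cdots$. The solution $u_\alpha$ is degenerate if and only if $p$ is one of the $p_j(\alpha)$, and
\[
m(u_\alpha)=1+\sum_{j:\ p_j(\alpha)<p}N_j .
\]
In particular, the Morse index is nondecreasing in $\alpha$ and in $p$ on the whole existence range.
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item The existence of degenerate exponents is known from \cite{A2,AG0}, and the upper bound in \eqref{pos} from \cite{AG2}. Explicit sufficient conditions for $k_1>\nu+j$ were recently given by Du \cite{Du}. To our knowledge, the uniqueness of $p_j(\alpha)$, the transversality of the crossing and the lower bound in \eqref{pos} are new. The constant $\sqrt{-\lambda_1}$ in that bound is optimal, by Theorem \ref{T2}.
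\item We expect $m(u_\alpha)$ to be nondecreasing on all of $(\alpha_p,\infty)$ also when $m\geq2$, but we do not prove this. By Theorem \ref{T3}, a failure could only come from an eigenvalue with $i\geq2$, a degree $1\leq j<K(N-2)$ and a weight $\alpha<K'(N-2)$.
\end{enumerate}
\end{remark}

The proofs compare solutions with different parameters at points where a logarithmic derivative takes the same value, rather than at the same radius. Section \ref{s2} derives the resulting formula for the derivative of an eigenvalue. Its integrand has a sign for the first eigenvalue, which gives Theorems \ref{T3}(i) and \ref{T4} in Section \ref{s3}. Section \ref{s4} contains the estimates that are uniform in $m$. Theorem \ref{T1} is proved in Section \ref{s5}, and the remaining spectral results in Section \ref{s6}.

\section{Emden--Fowler variables and variation of the eigenvalues}\label{s2}

We treat $\nu\geq0$, $\beta>0$ and $p>1$ as real parameters and set
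\[
a:=\beta+(p-1)\nu,\qquad M:=2+4\nu/a,\qquad f(v):=|v|^{p-1}v .
\]
For \eqref{P} we have $a=\alpha+2$ and $\partial_\alpha=\partial_\beta$. Let $\Phi_M$ solve
\[
\Phi''+\frac{M-1}t\Phi'+f(\Phi)=0,\qquad\Phi(0)=1,\quad\Phi'(0)=0 .
\]
The energy $\Phi'^2/2+|\Phi|^{p+1}/(p+1)$ is nonincreasing, so $\Phi_M$ is global and $|\Phi_M|\leq1$. It depends in a $C^1$ way on $(M,p)$ and is analytic in $t^2$ near $0$. The function $U(s):=\Phi_M(\frac2ae^{as/2})$ satisfies
\begin{equation}\label{U}
U''+2\nu U'+e^{as}f(U)=0,\qquad U=1-\frac{e^{as}}{a(a+2\nu)}+\cdots\ \text{ near }-\infty .
\end{equation}
This is a convergent power series in $e^{as}$, locally uniformly in the parameters. With $\chi:=e^{\nu s}U$ we get
\begin{equation}\label{chi}
\chi''+W\chi=0,\qquad W:=Z-\nu^2,\qquad Z:=e^{\beta s}|\chi|^{p-1}=e^{as}|U|^{p-1}.
\end{equation}
The function $\chi$ has infinitely many zeros $s_1<s_2<\cdots$, all simple. This is classical, and it also follows from Lemma \ref{outer} below. With $T_m(M):=\frac2ae^{as_m/2}$, the $m$-th zero of $\Phi_M$,
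\begin{equation}\label{vT}
v_\alpha(t)=T_m(M)^{\frac2{p-1}}\Phi_M(T_m(M)t),
\end{equation}
and $w$ is given by the same formula with $M=2$.

We shall use the quantities
\begin{gather*}
X:=-\chi'/\chi,\qquad D:=X'=X^2+W,\qquad q:=Z'/Z=\beta-(p-1)X,\\
\Gamma:=\chi^2D=\chi'^2+W\chi^2,\qquad\cE:=\chi'^2-\nu^2\chi^2+\tfrac2{p+1}Z\chi^2 .
\end{gather*}
From \eqref{chi},
\begin{equation}\label{poh}
\cE'=\tfrac{2\beta}{p+1}Z\chi^2,\qquad\Gamma=\cE+\tfrac{p-1}{p+1}Z\chi^2,\qquad\Gamma'=\chi^2Z'.
\end{equation}
The first relation is the Pohozaev identity. Since $\cE(-\infty)=0$, it gives $\Gamma\geq\cE>0$. Thus $X$ increases to $+\infty$ on each nodal interval, starting from $-\nu$ on the first one and from $-\infty$ on the others.

The substitution $\varphi(r)=r^{-\nu}\phi(s_m+\log r)$ turns the radial problem \eqref{sing} into
\begin{equation}\label{eig}
\phi''+(pZ-k^2)\phi=0,\qquad\phi\in H^1_0(-\infty,s_m),\qquad k^2=\nu^2-\widehat\Lambda .
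\end{equation}
The function $\chi q=\beta\chi+(p-1)\chi'$ solves this differential equation with $k=\nu$ and behaves like $ae^{\nu s}$ at $-\infty$. It vanishes once in each nodal interval of $\chi$ and at no $s_j$. By Sturm's oscillation theorem, \eqref{eig} has exactly $m$ eigenvalues with $k>\nu$, namely $k_1>\dots>k_m$, for all values of the parameters. Rescaling $s$ shows that, for fixed $p$,
\begin{equation}\label{hom}
k_i(\tau\nu,\tau\beta)=\tau k_i(\nu,\beta)\quad(\tau>0),\qquad k_i(0,\beta)=\tfrac\beta2\sqrt{-\lambda_i},
\end{equation}
and that $s_m-s_1$ is homogeneous of degree $-1$ in $(\nu,\beta)$.

From now on $k$ is one of the $k_i$ and $\phi$ is its eigenfunction, with $\int\phi^2=1$ and $\phi>0$ near $-\infty$. Integrals without limits are taken over $(-\infty,s_m)$, and a dot denotes a derivative with respect to the parameters. Put
\[
V:=pZ,\qquad Q:=\phi'^2+(V-k^2)\phi^2 .
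\]
Then $Q'=V'\phi^2$ and $Q(s_m)=\phi'(s_m)^2$. At $-\infty$ we have $\phi,\phi'=O(e^{ks})$, and so $Q=O(e^{(a+2k)s})$.

Near a zero of $\chi$, both $\dot V$ and $V'$ are $O(1+|s-s_j|^{p-2})$, so they are locally uniformly integrable. Hence $V(\cdot+s_m)$ is a $C^1$ function of the parameters with values in $L^1(-\infty,0)$. Potentials in $L^1$ define bounded forms on $H^1_0$, and the eigenvalues are simple and isolated. Therefore $k$ is $C^1$, up to $\nu=0$, and
\begin{equation}\label{had}
(k^2)^{\displaystyle\cdot}=\int(\dot V+\dot s_mV')\phi^2=\int\dot V\phi^2+\dot s_mQ(s_m).
\end{equation}

Next we set
\[
\sigma:=k^2-p\nu^2,\qquad\cB:=pD\phi^2-Q=(pX^2+\sigma)\phi^2-\phi'^2,\qquad\langle\zeta\rangle:=\int\zeta\,\frac{\cB}D .
\]
The quotient $\cB/D=p\phi^2-Q\chi^2/\Gamma$ is continuous across the zeros of $\chi$.

\begin{proposition}\label{var}
Let $p$ be fixed and $\nu>0$. Define
\[
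\zeta^\beta:=\frac Z\Gamma\int_{-\infty}^s\Gamma,\qquad
\zeta^\nu:=2\nu\Big(\frac Z\Gamma I-1\Big),\qquad
I:=\beta\int_{-\infty}^s\chi^2+\frac{p-1}2\chi^2 .
\]
Then
\[
\partial_\beta\sigma=\langle\zeta^\beta\rangle,\qquad\partial_\nu\sigma=\langle\zeta^\nu\rangle,\qquad\partial_\nu(s_m-s_1)=-\int_{s_1}^{s_m}\frac{\zeta^\nu}D .
\]
\end{proposition}

\begin{proof}
Let $g:=\dot X/D=(\chi'\dot\chi-\chi\dot\chi')/\Gamma$ and $\zeta:=\dot W-gW'$. The function $g$ is continuous and $g(s_j)=-\dot s_j$. The identities $\dot X'=2X\dot X+\dot W$ and $D'=2XD+W'$ give
\begin{equation}\label{g}
g'=\zeta/D .
\end{equation}
By \eqref{U}, $D\sim\frac a{a+2\nu}e^{as}$ and $g=O(e^{-as})$ at $-\infty$, so $gQ\to0$ there. Using \eqref{had} and integrating by parts,
\[
\dot\sigma=p\int\zeta\phi^2+\int gQ'+\dot s_mQ(s_m)=\int(p\zeta\phi^2-g'Q)=\langle\zeta\rangle .
\]

It remains to compute $\zeta$. Write $\zeta=Z\theta-2\nu\dot\nu$, where
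\[
\theta:=\frac{\dot Z}Z-gq=\dot\beta s-\beta g+(p-1)\frac{W\chi\dot\chi+\chi'\dot\chi'}\Gamma
\]
is continuous. Since $\dot q-gq'=\dot\beta$, we have $\theta'=\dot\beta-q\zeta/D$. Combined with $\Gamma'=\chi^2Zq$, this yields
\[
(\Gamma\theta)'=\dot\beta\,\Gamma+2\nu\dot\nu\,\chi^2q=\dot\beta\,\Gamma+2\nu\dot\nu\,I'.
\]
As $\Gamma\theta=O(e^{2\nu s})$ at $-\infty$, we conclude that $\zeta=\dot\beta\zeta^\beta+\dot\nu\zeta^\nu$. The last assertion follows by integrating \eqref{g}.
\end{proof}

The next lemma provides a family of functions $\zeta$ for which $\langle\zeta\rangle$ can be computed. It is an infinitesimal form of the classical Liouville transformation. For $\eta\in C^2(\R)$, set
\[
G_\eta:=\frac{\eta X+\eta'/2}D=\frac{\eta'\chi^2/2-\eta\chi\chi'}\Gamma,\qquad
\zeta_\eta:=2\eta W+\frac{\eta''}2-G_\eta Z'.
\]
The function $G_\eta$ vanishes at the zeros of $\chi$.

\begin{lemma}\label{gauge}
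We have $\zeta_\eta/D=\eta+G_\eta'$. If $\eta$ vanishes near $-\infty$, then
\begin{equation}\label{gid}
\langle\zeta_\eta\rangle=\int\Big(2\sigma\eta+\frac{p-1}2\eta''\Big)\phi^2 .
\end{equation}
For $\eta\equiv1$ and $\nu>0$ we have $\zeta_1=\beta\zeta^\beta+\nu\zeta^\nu$.
\end{lemma}

\begin{proof}
The first identity follows from $X'=D$ and $D'=2XD+Z'$. Together with $Q'=pZ'\phi^2$, it gives
\[
\zeta_\eta\frac\cB D=p\Big(2\eta W+\frac{\eta''}2\Big)\phi^2-\eta Q-(G_\eta Q)'.
\]
Moreover, by \eqref{eig},
\[
\eta Q=\Big(\eta\phi\phi'-\frac{\eta'}2\phi^2\Big)'+2\eta(pW-\sigma)\phi^2+\frac{\eta''}2\phi^2 .
\]
All boundary terms vanish upon integration, which proves \eqref{gid}.

Finally, $\zeta_1=Z\Pi/\Gamma-2\nu^2$, where $\Pi:=2\Gamma+\chi'(\beta\chi+(p-1)\chi')$. One computes $\Pi'=\beta\Gamma+2\nu^2\chi^2q$, and $\Pi(-\infty)=0$. Hence $\Pi=\beta\int_{-\infty}^s\Gamma+2\nu^2I$.
\end{proof}

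\section{The first eigenvalue and proofs of Theorems \ref{T3}(i) and \ref{T4}}\label{s3}

\begin{lemma}\label{sign}
Suppose that $\sigma>0$ and that $\phi>0$ on $(-\infty,s_l)$ for some $l\leq m$. Then $\cB>0$ on each of the first $l$ nodal intervals of $\chi$.
\end{lemma}

\begin{proof}
By \eqref{eig}, $\cB'=2pD\phi(\phi'+X\phi)$. At a critical point of $\cB$ we therefore have $\phi'=-X\phi$, and so
\[
\cB=\big((p-1)X^2+\sigma\big)\phi^2>0 .
\]
At $-\infty$, $\cB$ tends to $0$. At $s_j$ it tends to $+\infty$ if $\phi(s_j)\neq0$, and to $(p-1)\phi'(s_j)^2>0$ otherwise. If $\cB\leq0$ somewhere in one of the intervals, then $\cB$ has a nonpositive interior minimum, which is impossible.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}(i)}]
For $k=k_1$ we have $\phi>0$ on $(-\infty,s_m)$. Using $\chi$ as a test function, and recalling that $\int W\chi^2=\int\chi'^2$, we get
\[
\sigma\int\chi^2\geq\int(pW\chi^2-\chi'^2)=(p-1)\int\chi'^2>0 .
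\]
So Lemma \ref{sign} applies with $l=m$. Since $\zeta^\beta>0$ away from the zeros of $\chi$, Proposition \ref{var} gives $-\partial_\alpha\widehat\Lambda_1=\langle\zeta^\beta\rangle>0$.
\end{proof}

To vary $p$, we use a different logarithmic derivative. It comes from the function $v_\alpha'$, which was used as a comparison function in \cite{AG2}. Put $\kappa:=\nu+a/2$, which equals $(N+\alpha)/2$ for \eqref{P}.

\begin{proposition}\label{pvar}
Let $m=1$ and $\nu>0$. Then $k<\kappa$. Regarded as a function of $(\kappa,a,p)$, the eigenvalue satisfies $\partial_pk>0$ and $\partial_ak<0$.
\end{proposition}

\begin{proof}
On $(-\infty,s_1)$ we have $U>0>U'$. Set
\[
\psi:=-e^{(\nu-a/2)s}U',\qquad y:=-\frac{e^{as}U^p}{U'},\qquad Y:=\kappa-y,\qquad\vartheta:=\frac{p-1}p .
\]
From \eqref{U} we obtain $Y=-\psi'/\psi$ and
\begin{equation}\label{Y}
D_*:=Y'=Y^2+V-\kappa^2,\qquad\frac{V'}V=q=a-\vartheta\frac Vy,\qquad\vartheta\frac Vy=-(p-1)\frac{U'}U .
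\end{equation}
In particular, $\psi''+(V-\kappa^2)\psi=0$.

The function $\Gamma_*:=\psi^2D_*$ satisfies $\Gamma_*'=\psi^2Vq$. Since $q$ decreases from $a$ to $-\infty$, $\Gamma_*$ first increases and then decreases. It vanishes at $-\infty$ and at $s_1$, where $y=V=0$. Hence $D_*>0$ on $(-\infty,s_1)$. Also, $D_*$ is asymptotic to a positive multiple of $e^{as}$ at $-\infty$.

The Wronskian $\psi\phi'-\psi'\phi=\psi(\phi'+Y\phi)$ has derivative $(k^2-\kappa^2)\psi\phi$. It vanishes at $-\infty$ and is negative at $s_1$. Thus $k<\kappa$ and $\phi'+Y\phi<0$. The function
\[
\cB_*:=D_*\phi^2-Q=(Y^2+k^2-\kappa^2)\phi^2-\phi'^2
\]
vanishes at $-\infty$ and satisfies $\cB_*'=2D_*\phi(\phi'+Y\phi)$. Therefore $\cB_*<0$.

Now vary $(a,p)$ with $\kappa$ fixed, and set
\[
g:=\frac{\dot Y}{D_*}=\frac{\dot y}{y'},\qquad\theta:=\frac{\dot V-gV'}V .
\]
Since $y=2\kappa+O(e^{as})$, both $g$ and $\theta$ are $O(|s|)$ at $-\infty$. At $s_1$, the leading terms of $\dot y/y$ and $y'/y$ are $p\dot U/U$ and $pU'/U$, so $g\to-\dot s_1$. As in \eqref{g}, we have $g'=V\theta/D_*$. Integrating by parts in \eqref{had},
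\begin{equation}\label{kdot}
(k^2)^{\displaystyle\cdot}=\int V\theta\,\frac{\cB_*}{D_*}.
\end{equation}
Because $\dot y-gy'=0$, it follows from \eqref{Y} that
\[
\theta'=\dot q-gq'-g'q=\dot a-\dot\vartheta\frac Vy-\Big(\vartheta\frac Vy+\frac{\Gamma_*'}{\Gamma_*}\Big)\theta,
\]
that is,
\[
\big(\Gamma_*U^{1-p}\theta\big)'=\Gamma_*U^{1-p}\Big(\dot a-\dot\vartheta\frac Vy\Big).
\]
The function $\Gamma_*U^{1-p}\theta$ vanishes at $-\infty$. So $\theta<0$ when only $p$ increases, and $\theta>0$ when only $a$ increases. The conclusion follows from \eqref{kdot} and $\cB_*<0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
Theorem \ref{T3}(i) and Proposition \ref{pvar} give $\partial_\alpha k_1>0$, $\partial_pk_1>0$ and $k_1<\kappa$. By \eqref{hom}, $k_1/\kappa$ depends only on $p$ and on $a/(2\kappa)=(\alpha+2)/(\alpha+N)$. By Proposition \ref{pvar}, it is strictly decreasing in the latter variable. At $a/(2\kappa)=1$, that is, at $\nu=0$, it equals $\sqrt{-\lambda_1}$. This proves \eqref{pos}.

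Next fix $N$ and $\alpha$. We claim that $k_1$ tends to $\nu$ as $p\to1$ and to $\kappa$ as $p\to2^*_\alpha-1$. These limits are known \cite{A1,AG3}, and we recall the short argument.

Since $\chi$ is a positive Dirichlet solution of \eqref{chi} on $(-\infty,s_1)$, we have $\int\phi'^2\geq\int W\phi^2$. Hence
\[
\nu^2<k_1^2\leq\nu^2+(p-1)\int Z\phi^2\leq\nu^2+(p-1)e^{as_1}.
\]
As $p\to1$, $\Phi_M$ converges locally uniformly to the solution of the linear equation, which changes sign. So $s_1$ stays bounded and $k_1\to\nu$.

As $p\to2^*_\alpha-1$, $U$ converges locally uniformly to
\[
U_0=\Big(1+\frac{e^{as}}{2\nu(a+2\nu)}\Big)^{-2\nu/a}>0,
\]
and so $s_1\to\infty$. The function $-e^{(\nu-a/2)s}U_0'$ belongs to $H^1(\R)$ and solves the limiting equation \eqref{eig} with $k=\kappa$. Using its cut-offs as test functions gives $\liminf k_1\geq\kappa$.

Thus $p\mapsto k_1-\nu$ is an increasing bijection of $(1,2^*_\alpha-1)$ onto $(0,1+\alpha/2)$. The remaining assertions follow from \eqref{morse}, the degeneracy criterion stated after it, and the implicit function theorem.
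\end{proof}

\section{Estimates independent of the number of nodal sets}\label{s4}

In this section $C$ and the constants in $O(\cdot)$ depend only on $p$. By homogeneity we assume that $\nu+\beta=1$, and we put
\[
\gamma:=\frac{2\beta}{p+3}\leq\frac12,\qquad\omega:=e^{\gamma s}.
\]
Replacing $\chi$ by $e^{\beta s_0/(p-1)}\chi(\cdot+s_0)$ preserves the equation $\chi''+W\chi=0$ with $Z=e^{\beta s}|\chi|^{p-1}$. It simply translates $Z$, $X$, $D$, $\zeta^\beta$, $\zeta^\nu$ and $\phi$. By \eqref{poh}, $e^{2\beta s/(p-1)}\cE(s)$ increases from $0$ to $\infty$. We may therefore choose $s_0$ so that
\[
\cE(0)=\ell,
\]
where $\ell=\ell(p)$ is a large number to be fixed in the next proof. If $\beta\geq1/2$, then the parameters range over a compact set, so $|s_0|\leq C$ and $|\chi|\leq Ce^{\nu s}$.

\begin{lemma}\label{outer}
We have $Z\leq C$ for $s\leq0$. For $s\geq0$,
\begin{equation}\label{out}
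\chi'^2+\omega^2\chi^2\leq C\omega,\qquad Z\leq C\omega^2,\qquad\omega\leq\Gamma\leq C\omega .
\end{equation}
In particular, $D$ is comparable to $\omega^2+X^2$ for $s\geq0$. If $\nu>0$, there is $A\in[0,C]$ such that
\begin{equation}\label{match}
|\zeta^\nu-\zeta_{A/\omega}|\leq C\quad\text{for }s\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
For $s\leq0$ we have
\[
\ell\geq e^{2\beta s/(p-1)}\cE\geq Z^{2/(p-1)}\Big(\frac2{p+1}Z-\nu^2\Big),
\]
which bounds $Z$. For $s\geq0$ put $\xi:=\omega^{1/2}\chi$, so that $Z=\omega^2|\xi|^{p-1}$, and set
\[
F:=\frac{\chi'^2}\omega+\frac2{p+1}|\xi|^{p+1},\qquad
H:=\frac1\omega\Big(\cE+\gamma\chi\chi'+\frac{\gamma^2}2\chi^2\Big).
\]
By Young's inequality, both $H$ and $\cE/\omega$ differ from $F$ by at most $F/2+C_0$, with $C_0=C_0(p)$. A computation using \eqref{chi} and \eqref{poh} gives
\[
H'=\gamma\Big(2\nu^2-\frac{\gamma^2}2\Big)\omega^{-2}\xi^2 .
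\]
Hence $|(\log(H+C_0+1))'|\leq C\gamma\omega^{-2}$, with $C$ independent of $\ell$. Since $\int_0^\infty\gamma\omega^{-2}=1/2$, the function $H+C_0+1$ stays comparable to its value at $0$. Also, $\ell\leq F(0)\leq2(\ell+C_0)$. We may thus fix $\ell$ so large that $2C_0+2\leq F\leq C$ on $[0,\infty)$. Then $\cE\geq\omega$, and \eqref{out} follows. Moreover,
\[
H=H_\infty+O(\omega^{-2}),\qquad1\leq H_\infty\leq C .
\]

Let $\nu>0$ and $b:=\nu\beta\int_\R\chi^2$. We claim that $b\leq C$. By \eqref{out}, $\beta\int_s^\infty\chi^2\leq C/\omega$ for $s\geq0$. If $\nu\leq1/2$, the part of the integral over $(-\infty,0)$ is controlled by $|\chi|\leq Ce^{\nu s}$. If $\nu\geq1/2$, we multiply \eqref{chi} by $\chi$ and use \eqref{poh} to get
\[
\nu^2\int_{-\infty}^0\chi^2\leq\int_{-\infty}^0Z\chi^2+\chi(0)\chi'(0)\leq\frac{(p+1)\ell}{2\beta}+C .
\]
This proves the claim. It also shows that $\nu I=b+O(1/\omega)$ for $s\geq0$. Since $Z/\Gamma\leq C\omega$,
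\[
\zeta^\nu=2b\,\frac Z\Gamma+O(1).
\]
On the other hand, by definition,
\[
\zeta_{1/\omega}=\frac Z{\omega\Gamma}\Big[2\Gamma+\Big(\chi'+\frac\gamma2\chi\Big)\big(\beta\chi+(p-1)\chi'\big)\Big]+\frac{\gamma^2/2-2\nu^2}\omega .
\]
Because $\beta+(p-1)\gamma/2=(p+1)\gamma$, the bracket equals $(p+1)\omega H+O(\chi^2)$. Therefore
\[
\zeta_{1/\omega}=(p+1)H_\infty\frac Z\Gamma+O(1),
\]
and \eqref{match} holds with $A=2b/((p+1)H_\infty)$.
\end{proof}

We record two consequences. First, by \eqref{out}, every $\eta\in C^2$ satisfies
\begin{equation}\label{crude}
|\zeta_\eta|\leq C\omega^2(|\eta|+|\eta'|+|\eta''|)\quad\text{for }s\geq0 .
\end{equation}
Second, suppose that $\beta\geq1/2$. By \eqref{U} and compactness, there is $S=S(p)>0$ such that
\begin{equation}\label{tail}
\chi\geq e^{\nu s}/C,\qquad D\geq e^{as}/C,\qquad Z+|Z'|\leq Ce^{as}\qquad\text{for }s\leq-S .
\end{equation}
On $[-S,0]$ we have $|\chi|+|\chi'|\leq C$ and $\Gamma\geq\cE(-S)\geq1/C$. Consequently,
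\begin{equation}\label{mid}
D\geq(\omega^2+X^2)/C\ \text{ for }s\geq-S,\qquad|\zeta^\nu|\leq C\ \text{ for }s\leq0 .
\end{equation}
For the last bound we used $\nu I\leq Ce^{2\nu s}$ and $Z/\Gamma\leq Ce^{-2\nu s}$.

\begin{lemma}\label{cacc}
Let $h:=(1+\omega^2)^{-1}$. Then
\[
\int h(\phi'^2+k^2\phi^2)\leq C,\qquad\int_{\{0<s<s_m\}}\frac{|\cB|}D\leq C .
\]
If $\beta\geq1/2$, then also $\int|\cB|/D\leq C$.
\end{lemma}

\begin{proof}
Multiplying \eqref{eig} by $h\phi$ gives
\[
\int h(\phi'^2+k^2\phi^2)=\int\Big(phZ+\frac{h''}2\Big)\phi^2\leq C .
\]
We have $|\cB|/D\leq p\phi^2+|Q|/D$. For $s\geq0$, and for $s\geq-S$ when $\beta\geq1/2$, we know that $1/D\leq Ch$. In these regions $|Q|/D\leq Ch(\phi'^2+k^2\phi^2)+C\phi^2$. Finally, if $\beta\geq1/2$, then $Q'=pZ'\phi^2$, \eqref{tail} and Fubini's theorem yield
\[
\int_{-\infty}^{-S}\frac{|Q|}D\leq C\int_{-\infty}^{-S}\int_{-\infty}^se^{-a(s-\tau)}\phi(\tau)^2\,d\tau\,ds\leq C .\qedhere
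\]
\end{proof}

We fix a smooth function $\rho:\R\to[0,1]$ with $\rho=0$ on $(-\infty,0]$ and $\rho=1$ on $[1,\infty)$. The next statement is homogeneous, so it does not require $\nu+\beta=1$.

\begin{proposition}\label{unif}
For $0<\nu\leq\beta$ and all $1\leq i\leq m$,
\[
k_i\geq\beta/C,\qquad|\partial_\nu k_i|\leq C,\qquad|\partial_\nu(s_m-s_1)|\leq C\beta^{-2}.
\]
\end{proposition}

\begin{proof}
Normalize as above, so that $\beta\geq1/2$. By continuity and compactness, the eigenvalue $k_1$ of the problem on $(-\infty,s_1)$ is at least $1/C$. By \eqref{mid}, every other nodal interval $J$ has length $\int_\R dX/D\leq C$. Hence, by Poincar\'e's inequality,
\[
\int_J(pZ\chi^2-\chi'^2)\geq(p-1)\int_J\chi'^2\geq\frac1C\int_J\chi^2 .
\]
This provides $m$ test functions with disjoint supports, and the min-max principle gives $k_m\geq1/C$.

Let $\eta:=A\rho/\omega$. By \eqref{match}, \eqref{crude} and \eqref{mid}, we have $|\zeta^\nu-\zeta_\eta|\leq C$ on $\R$. Moreover, $|\eta|+|\eta''|\leq Ch^{1/2}$. Proposition \ref{var}, \eqref{gid}, Lemma \ref{cacc} and the Cauchy--Schwarz inequality now give
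\[
|\partial_\nu\sigma|\leq C+Ck^2\int h^{1/2}\phi^2\leq C+Ck\Big(\int hk^2\phi^2\Big)^{1/2}\leq C(1+k).
\]
Since $k^2=\sigma+p\nu^2$ and $k\geq1/C$, it follows that $|\partial_\nu k|\leq C$.

Lastly, $G_\eta$ vanishes at $s_1$ and at $s_m$. So Lemma \ref{gauge} and \eqref{mid} give
\[
\Big|\int_{s_1}^{s_m}\frac{\zeta^\nu}D\Big|=\Big|\int_{s_1}^{s_m}\Big(\eta+\frac{\zeta^\nu-\zeta_\eta}D\Big)\Big|\leq C\int_{-S}^\infty(\omega^{-1}+\omega^{-2})\leq C .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{s5}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
\textbf{Part (i).} Let $v$ be the right-hand side of \eqref{vT}, regarded as a function of $M\geq2$. Since $T_m(M)$ is a simple zero, $M\mapsto v$ is $C^1$ with values in $C([0,1])$. The equation gives
\[
v'(t)=-t\int_0^1\tau^{M-1}f(v(t\tau))\,d\tau,\qquad
v''(t)=(M-1)\int_0^1\tau^{M-1}f(v(t\tau))\,d\tau-f(v(t)).
\]
As $f\in C^1$, the map is therefore $C^1$ with values in $C^2([0,1])$. Since $M-2=2(N-2)/(\alpha+2)$, the expansion holds with $w_1:=\partial_Mv|_{M=2}$. This function satisfies
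\[
-w_1''-\frac{w_1'}t-p|w|^{p-1}w_1=\frac{w'}t,
\]
so it does not vanish identically.

\medskip\noindent\textbf{Part (ii).} Write $d(\nu,\beta):=s_m-s_1$. First take $(\nu,\beta)=(0,1)$, in the normalization of Section \ref{s4}. A continuous determination of $\arctan(X/\omega)$ increases by $\pi$ between consecutive zeros of $\chi$. Its derivative is $\omega(D-\gamma X)/(\omega^2+X^2)$, which is comparable to $\omega$ for large $s$ by Lemma \ref{outer}. Hence $\omega(s_m)$ is comparable to $m$. By homogeneity and Proposition \ref{unif}, for $\nu\leq\beta$,
\[
\beta\,d(0,\beta)=\frac{p+3}2\log m+O(1),\qquad d(\nu,\beta)=d(0,\beta)+O(\nu\beta^{-2}).
\]
Now
\[
\log\frac{T_m(M)}{T_1(M)}=\frac a2\,d(\nu,\beta),\qquad\log\frac{T_m(2)}{T_1(2)}=\frac\beta2\,d(0,\beta).
\]
Also, $T_1(M)/T_1(2)=1+O(\nu/\beta)$ and $a-\beta=(p-1)\nu$. Therefore $\mu:=T_m(M)/T_m(2)$ satisfies
\[
\log\mu=\frac{(p-1)(p+3)\nu}{4\beta}\big(\log m+O(1)\big).
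\]
Since $v_\alpha(0)/w(0)=\mu^{2/(p-1)}$, this proves \eqref{height}. As $\|w\|_\infty=w(0)$, it also proves that the condition $\log m=o(\alpha)$ is necessary.

Conversely, suppose that $\log m=o(\alpha)$, so that $\mu\to1$. By \eqref{vT} and $T_m(2)\geq T_1(2)$,
\[
\frac{\|v_\alpha^{(l)}-w^{(l)}\|_\infty}{\|w^{(l)}\|_\infty}\leq C\sup_{t\geq0}\Big|\mu^{\frac2{p-1}+l}\Phi_M^{(l)}(\mu t)-\Phi_2^{(l)}(t)\Big| .
\]
On bounded intervals, $\Phi_M\to\Phi_2$ in $C^2$, by the argument of part (i). By \eqref{out} with $\nu=0$, the energy of $\Phi_2$ tends to $0$ at infinity. The energy of $\Phi_M$ is nonincreasing, so it is uniformly small for $t$ large and $M$ close to $2$. The same then holds for $\Phi_M$, $\Phi_M'$ and, by the equation, $\Phi_M''$. Hence the supremum tends to $0$.
\end{proof}

\section{Higher eigenvalues and proofs of Theorems \ref{T2} and \ref{T3}}\label{s6}

By \eqref{hom} and Euler's identity,
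\begin{equation}\label{euler}
\beta\,\partial_\beta k_i=k_i-\nu\,\partial_\nu k_i .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Integrating the bound $|\partial_\nu k_i|\leq C$ of Proposition \ref{unif} from $0$ to $\nu$, and using \eqref{hom}, we get the first estimate. The second one then follows from \eqref{euler}.

Letting $\nu\to0$ in Proposition \ref{unif} shows that $\sqrt{-\lambda_i}\geq1/C$. Hence, for fixed $N$,
\[
k_i=\frac\alpha2\sqrt{-\lambda_i}\,\big(1+O(1/\alpha)\big)
\]
uniformly in $i$ and $m$. To conclude, we insert this in \eqref{morse} and use
\[
\sum_{0\leq j<k-\nu}N_j=\frac2{(N-1)!}k^{N-1}+O(k^{N-2})\quad\text{as }k\to\infty .\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}(ii) and (iii)}]
\textbf{Part (ii).} If $\nu\leq\beta$, then \eqref{euler} and Proposition \ref{unif} give $\partial_\beta k>0$ whenever $k>C\nu$.

Suppose now that $\beta\leq\nu$, and normalize as in Section \ref{s4}. Then $\nu\geq1/2$, so by homogeneity it suffices to prove that $\partial_\beta\sigma>0$ when $k\geq K$, for some large $K=K(p)$.

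Since $X'\geq(1+X^2)/C$ for $s\geq0$, the function $\chi$ has a zero $s_l\in[0,C]$, and $Z\leq C$ on $(-\infty,s_l]$. Take $K$ so large that $k^2>pZ$ on this interval and $\sigma\geq k^2/2$. A solution of \eqref{eig} that decays at $-\infty$ cannot vanish on $(-\infty,s_l]$. Hence $l<m$, and Lemma \ref{sign} gives
\begin{equation}\label{left}
\zeta^\beta\,\cB/D\geq0\quad\text{for }s\leq0 .
\end{equation}

Let
\[
\eta:=\rho\,\frac\omega{\omega+\nu A}.
\]
For $s\geq0$, the function $\eta-(1-\nu A/\omega)$ and its first two derivatives are $O(\omega^{-2})$. By Lemma \ref{gauge}, \eqref{match} and \eqref{crude},
\[
\beta\zeta^\beta=\zeta_1-\nu\zeta^\nu=\zeta_\eta+O(1)\quad\text{for }s\geq0,
\]
while $\zeta_\eta=0$ for $s\leq0$. Using \eqref{left}, Lemma \ref{cacc} and \eqref{gid}, we infer that
\[
\beta\,\partial_\beta\sigma=\langle\beta\zeta^\beta\rangle\geq\langle\zeta_\eta\rangle-C\geq k^2\int\eta\phi^2-C .
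\]
By Lemma \ref{cacc}, the integral of $\phi^2$ over $\{s\leq1\}$ is at most $C/k^2$, which is less than $1/2$ if $K$ is large. Since $\eta\geq0$ everywhere and $\eta\geq1/C$ for $s\geq1$,
\[
\beta\,\partial_\beta\sigma\geq k^2/C-C>0
\]
once $K$ is large enough.

It follows that, for $j\geq K(N-2)$, each $k_i$ can cross the level $\nu+j$ only upwards as $\alpha$ increases. So $n_j$ is nondecreasing.

\medskip\noindent\textbf{Part (iii).} If $K'$ is large and $\alpha\geq K'(N-2)$, then $\beta\geq\alpha/2\geq\nu$. By Proposition \ref{unif},
\[
k_i\geq\beta/C\geq K(N-2)\quad\text{for all }i .
\]
The conclusion follows from part (ii) and \eqref{morse}.
\end{proof}

\end{document}
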